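# A cascade of evolutionary branchings in a constrained Hamilton-Jacobi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constrained Hamilton-Jacobi equations were introduced in adaptive dynamics to describe how a population splits into several species. Their qualitative theory has mostly been confined to a single resource or a single species. Here competition acts through a kernel, and we determine how fast diversity builds up. For a Gaussian kernel of width $\sigma$ on the circle, a concentrated population is a finite sum of Dirac masses at every time, and it branches infinitely often. The number of species is at least $(2/\sigma)\sqrt{\log t}-o(1)$. Along a sequence of times it is at most twice as large, up to an additive constant. Evolution is punctuated: lineages are almost at rest, except in windows around the times $\exp(\sigma^2k^2/4)$, which do not depend on the initial data. We also obtain a law for the spacing between species in any dimension.

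## 1 Introduction

We study the long time behaviour of the following Hamilton-Jacobi equation on the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$:

$$
\begin{cases}
\partial_t u+R[\mu_t](x)+|\nabla u|^2=0, & t>0,\ x\in\mathbb T^d,\\
\min u(t,\cdot)=0,\qquad \operatorname{supp}\mu_t\subset Z(t):=\{u(t,\cdot)=0\}, & t>0,\\
u(0,\cdot)=g,
\end{cases}
\tag{1.1}
$$

where

$$R[\mu](x)=a(x)-\int b(x,y)\,d\mu(y).$$

The non-negative measure $\mu_t$ is the population, and it acts as the multiplier attached to the constraint. We call *species* the points of its support, and denote their number by $N(t)$. Our aim is to describe the growth of $N(t)$.

### 1.1 Motivation and previous works

Problem (1.1) is the limit as $\epsilon\to0$, through $u_\epsilon=-\epsilon\log n_\epsilon$, of the selection-mutation model

$$
\epsilon\,\partial_t n_\epsilon=n_\epsilon R[n_\epsilon\lambda]+\epsilon^2\Delta n_\epsilon ,
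\tag{1.2}
$$

where $\lambda$ is the normalized Lebesgue measure. Limits of this kind were introduced in [4] to capture evolutionary branching, which was observed there numerically with two resources.

The case of one resource is well understood. Convergence along subsequences was proved in [13]. Calvez and Lam [1] proved uniqueness, together with the pessimization principle: the scalar burden exerted by the population never decreases. Under concavity assumptions the population remains a single Dirac mass [9, 11], and error estimates are available [6].

For several resources, Champagnat and Jabin [2] proved convergence along subsequences and identified the limit population as an equilibrium on $Z(t)$. The coexistence and the long time asymptotics of the Dirac masses are among the questions raised in [9]. Without mutations, convergence to an evolutionarily stable distribution was proved in [8]. We know of no earlier result on repeated branching in (1.1), or on its timing.

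The classical test case for diversification is the Gaussian kernel [10, 15]. With constant $a$, equation (1.2) is then the nonlocal Fisher equation [12]. The uniform distribution is stable, because the Fourier coefficients of the kernel are positive [14]. Nevertheless, simulations show long-lived clumps of species [16], which were explained in [5] by the smallness of these coefficients. We show that in (1.1) this transient never ends, and we compute its time scales.

### 1.2 Assumptions and main results

The following assumptions hold throughout.

**(B1):** The functions $a$ and $b$ are positive and of class $\mathcal C^2$. The kernel $b$ is symmetric, and $\|\nu\|^2:=\iint b\,d\nu\,d\nu\ge0$ for every signed measure $\nu$.

**(G1):** The function $g$ is Lipschitz continuous, and $\min g=0$.

As in [1], we work with variational solutions. A *solution* of (1.1) consists of a measurable family $(\mu_t)$ with locally bounded mass, and of the function

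$$
u(t,x)=\inf_{\gamma(t)=x}\Big\{g(\gamma(0))+\int_0^t\Big(\tfrac14|\dot\gamma(r)|^2-R(r,\gamma(r))\Big)dr\Big\},\qquad R(t,\cdot):=R[\mu_t].
\tag{1.3}
$$

We require that $\min u(t,\cdot)=0$ for all $t$, and that $\operatorname{supp}\mu_t\subset Z(t)$ for almost all $t$. Solutions exist, and the limit points of (1.2) are solutions (see the Appendix). Our statements concern every solution, so uniqueness plays no role. A *lineage* ending at time $t$ is a minimizing curve in (1.3) for a point $x\in Z(t)$.

The convex functional $\mu\mapsto\|\mu\|^2-2\int a\,d\mu$ attains its minimum on non-negative measures. Let $E(\mu)$ be this functional minus its minimum. The measures with $E=0$ are the *evolutionarily stable distributions*. An *equilibrium* on a closed set $Z$ is a minimizer of $E$ among non-negative measures carried by $Z$.

By Lemma 5 below, $\mu_t$ is an equilibrium on $Z(t)$ for almost every $t$. We modify $\mu_t$ on a null set of times so that this holds for every $t$, and we write $E(t)=E(\mu_t)$.

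The next assumption says that the initial population is not too flat.

**(G2):** The function $g(x)+\frac B2|x|^2$ is not convex on $\mathbb R^d$, where $B^2=\|D^2a\|_\infty+\|D_x^2b\|_\infty\max a/\min b$.

Some condition of this kind is needed, since for $g\equiv0$ the population starts at an evolutionarily stable distribution. We consider two classes of kernels, the second being contained in the first.

**(B2):** $b(x,y)=\sum_{k\in\mathbb Z^d}\beta_ke^{ik\cdot(x-y)}$, with $ce^{-C|k|^\alpha}\le\beta_k\le Ce^{-c|k|^\alpha}$ for some $\alpha,c,C>0$. Moreover $a=\int b(\cdot,y)\,d\bar\mu(y)$, where $\bar\mu$ has a positive continuous density.

**(B3):** $d=1$, $a\equiv1$, and $\beta_k=e^{-\sigma^2k^2/2}$ with $\sigma>0$. Thus $b$ is the periodized Gaussian kernel, and $\bar\mu=\lambda$.

In Theorems 1 and 2, the constants depend only on $\sigma$.

**Theorem 1.** *Assume (B3) and (G2). Every solution of (1.1) has the following properties.*

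*(i) $N(t)$ is finite for every $t$, and as $t\to\infty$,*
$$N(t)\ge\frac2\sigma\sqrt{\log t}-o(1).$$

*(ii) There is a sequence $t_j\to\infty$ such that*
$$\max_{t\le t_j}N(t)\le\frac4\sigma\sqrt{\log t_j}+C.$$

*(iii) $E(t)\le Ct^{-2}$ for all $t>0$, and $E(t_j)\ge t_j^{-2}(\log t_j)^{-14}$.*

*(iv) Suppose that $N(s)=n\ge C$ at some time $s$. Then $N(t)>n$ for all $t\ge Ce^{\sigma^2n^2/4}$. On the other hand, if $0\le t-s\le e^{\sigma^2n^2/16-Cn}$, every lineage ending at time $t$ stays within $e^{-n}$ of its endpoint during $[s,t]$.*

In particular, the number of species increases infinitely many times. The next result says when this evolution takes place. Set

$$T_k=\beta_k^{-1/2}=e^{\sigma^2k^2/4},\qquad S_k=\big[\,k^{23}T_k,\ k^{-23}T_{k+1}\,\big].$$

On the scale $\log t$, the interval $S_k$ has length of order $k$, whereas the window between $S_{k-1}$ and $S_k$ has length of order $\log k$.

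**Theorem 2.** *Assume (B3) and (G2). For $k\ge C$ and $t\in S_k$, we have $N(t)>k$ and $E(t)\le6\beta_{k+1}$. Every lineage ending at such a time $t$ satisfies*

$$|\gamma(r)-\gamma(t)|\le Ck^{10}\,t/T_{k+1}\le Ck^{-13}\qquad\text{for all } r\in S_k,\ r\le t.$$

*For infinitely many $k$, the function $E$ is divided by at least $e^{\sigma^2k/2}$ between $S_{k-1}$ and $S_k$.*

The order of growth does not depend on a flat landscape or on the dimension. When $d\ge2$, we measure diversity by the radius of the largest empty niche,

$$\ell(t)=\max_x\operatorname{dist}(x,\operatorname{supp}\mu_t).$$

**Theorem 3.** *Assume (B2) and (G2). Then $\ell(t)>0$ for every $t$, and*

$$0<\limsup_{t\to\infty}\ \ell(t)\,(\log t)^{1/\alpha}<\infty .$$

*In particular, $N(t)\ge c(\log t)^{d/\alpha}$ for large $t$.*

The proofs start from an auxiliary result, which requires only (B1) and (G1). It combines the argument of [1, Section 4] with the convexity used in [8, 2].

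**Theorem 4.** *The function $E(t)$ is non-increasing. If $\bar\mu$ is an evolutionarily stable distribution, then*

$$\|\mu_t-\bar\mu\|^2\le E(t)\le\frac2t\int g\,d\bar\mu .$$

*If $\bar\mu$ is the only one, then $\mu_t\rightharpoonup\bar\mu$ and $\liminf_{t\to\infty} N(t)\ge\#\operatorname{supp}\bar\mu$.*

**Remark.** The upper bound in Theorem 1(ii) is proved only along a sequence of times, as is the lower bound on $\ell$ in Theorem 3. We do not exclude that a single window multiplies the number of species by a large factor. Theorem 1(iv) shows that a correspondingly long rest would follow. We also do not determine $\liminf N(t)/\sqrt{\log t}$ within the interval $[2/\sigma,4/\sigma]$.

### 1.3 Examples

For one resource, take $b(x,y)=\psi(x)\psi(y)$ and $I(t)=\int\psi\,d\mu_t$. Then $E(t)$ is a constant minus $I(t)^2$, so the first claim of Theorem 4 is the pessimization principle of [1].

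For finitely many resources, take $b(x,y)=\sum_i\psi_i(x)\psi_i(y)$. Suppose that the evolutionarily stable distribution is unique and is not a single Dirac mass. By Theorem 4, every population eventually becomes polymorphic and remains so.

A Gaussian initial population corresponds to $g(x)=\operatorname{dist}(x,x_0)^2/v$ with $v>0$. This function has a concave corner, so (G2) holds. Thus, under (B3), the whole cascade unfolds from a single ancestral species.

Theorem 3 covers the Gaussian kernel in any dimension ($\alpha=2$), and the Poisson kernel on the circle ($\alpha=1$).

## 2 Minimizing curves

For any two non-negative measures,

$$
E(\nu)=E(\mu)-2\int R[\mu]\,d(\nu-\mu)+\|\nu-\mu\|^2 .
\tag{2.1}
$$

Hence a measure $\mu$ carried by $Z$ is an equilibrium on $Z$ if and only if $R[\mu]\le0$ on $Z$ and $R[\mu]=0$ on $\operatorname{supp}\mu$. In that case its mass is at most $\max a/\min b$, so that $\|D^2R[\mu]\|_\infty\le B^2$.

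The dynamic programming principle states that

$$
u(t,\gamma(t))\le u(s,\gamma(s))+\int_s^t\Big(\tfrac14|\dot\gamma|^2-R(r,\gamma)\Big)dr
\tag{2.2}
$$

for every curve, with equality along minimizing curves. These exist and satisfy $\ddot\gamma=-2\nabla R(r,\gamma)$.

Since $u\ge0$, a lineage ending at $x\in Z(t)$ is also minimizing when its endpoint is left free. Therefore $\dot\gamma(t)=0$, and

$$
\gamma(r)=x-2\int_r^t(r'-r)\,\nabla R(r',\gamma(r'))\,dr' .
\tag{2.3}
$$

We measure the effect of selection on lineages by

$$\mathcal A(s,t)=\int_s^t(r-s)\,\|R(r,\cdot)\|_{\mathcal C^2}\,dr .$$

It follows from (2.3) that

$$
|\gamma(r)-\gamma(t)|\le2\mathcal A(s,t)\qquad\text{for } s\le r\le t .
\tag{2.4}
$$

The first lemma is a version, for variational solutions, of the characterization found in [2].

**Lemma 5.** *For almost every $t$, we have $R(t,\cdot)=0$ on $Z(t)$, and $\mu_t$ is an equilibrium on $Z(t)$.*

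*Proof.* Let $t$ be a Lebesgue point of $t\mapsto R(t,\cdot)\in\mathcal C(\mathbb T^d)$, and let $x\in Z(t)$. Applying (2.2) to the constant curve gives $\int_t^{t+h}R(r,x)\,dr\le0$. The equality in (2.2) along a lineage gives $\int_{t-h}^tR(r,\gamma(r))\,dr\ge0$. Divide by $h$ and let $h\to0$. ∎

**Lemma 6.** *Let $\Pi$ be a finite non-negative measure on curves $[s,t]\to\mathbb T^d$, and let $\nu_r$ be its marginal at time $r$. Then*

$$
\int_s^t\big(E(r)-E(\nu_r)\big)\,dr\le2\int u(s,\cdot)\,d\nu_s+\frac12\int\!\!\int_s^t|\dot\gamma|^2\,dr\,d\Pi .
\tag{2.5}
$$

*Proof.* Since $\int R[\mu_r]\,d\mu_r=0$, identity (2.1) gives $2\int R[\mu_r]\,d\nu_r\ge E(r)-E(\nu_r)$. Integrate (2.2) against $\Pi$, and use $u(t,\cdot)\ge0$. ∎

The next lemma is the source of all our upper bounds on diversity. Some initial traits leave no descendants, and the resulting hole can shrink only as fast as $\mathcal A$ allows.

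**Lemma 7.** *Assume (G2) and $B>0$. There is $\rho>0$ such that, for every $t\ge1/B$, the set $Z(t)$ misses an open ball of radius $\rho\,e^{-2\mathcal A(0,t)}$.*

*Proof.* **Step #1: Traits without descendants.** Let $t_0=1/B$, and let $y=\gamma(0)$ be the starting point of a minimizing curve on $[0,t_0]$, with any endpoint. Compare $\gamma$ with the curve $\gamma(r)+(1-r/t_0)\xi$. We obtain a vector $p$ such that, for all $\xi\in\mathbb R^d$,

$$g(y+\xi)\ge g(y)+p\cdot\xi-\Big(\frac1{4t_0}+\frac{B^2t_0}6\Big)|\xi|^2\ge g(y)+p\cdot\xi-\frac B2|\xi|^2 .$$

Thus $g+\frac B2|x|^2$ has a supporting hyperplane at $y$. If such points were dense, this continuous function would be convex, contrary to (G2).

So there is an open ball $J$, of radius $\rho$, in which no minimizing curve on $[0,t_0]$ starts. By restriction, no minimizing curve on $[0,t]$ starts in $J$ when $t\ge t_0$.

**Step #2: The backward flow.** For every $x\in\mathbb T^d$, solve (2.3) and set $X(x)=\gamma(0)$. By Gronwall's lemma, $X$ is Lipschitz continuous with constant $e^{2\mathcal A(0,t)}$. It is homotopic to the identity, hence onto.

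Take a preimage of the centre of $J$. The ball of radius $\rho e^{-2\mathcal A(0,t)}$ around it is mapped into $J$. By Step #1, $X(Z(t))$ does not meet $J$. ∎

## 3 The pessimization principle (proof of Theorem 4)

The function $E(t)$ is lower semi-continuous. Indeed, if $t_n\to t$, every weak limit point of $\mu_{t_n}$ is carried by $Z(t)$, and $E$ is weakly continuous.

Suppose that $E(t_0)<E(t_1)$ for some $t_0<t_1$. Let $s$ be the last time in $[t_0,t_1]$ at which $E(s)\le E(t_0)$. Then $s<t_1$, and $E(r)>E(s)$ on $(s,t_1]$. However, (2.5) with constant curves and $\nu_r=\mu_s$ gives

$$\int_s^{t_1}(E(r)-E(s))\,dr\le0 .$$

This is a contradiction, so $E$ is non-increasing.

Next, (2.5) with constant curves and $\nu_r=\bar\mu$ gives

$$tE(t)\le\int_0^tE(r)\,dr\le2\int g\,d\bar\mu .$$

Since $R[\bar\mu]\le0$ and $\int R[\bar\mu]\,d\bar\mu=0$, identity (2.1) yields $\|\mu_t-\bar\mu\|^2\le E(t)$.

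Every weak limit point of $\mu_t$ is evolutionarily stable. If $\bar\mu$ is the only such measure, then $\mu_t\rightharpoonup\bar\mu$. The cardinality of the support is lower semi-continuous under weak convergence, which proves the last claim. ∎

## 4 Spacing of the species (proof of Theorem 3)

Assume (B2). Let $\mu$ be an equilibrium on some non-empty closed set, and write $R=R[\mu]$, $E=E(\mu)$. We have $\hat R(k)=\beta_k\,\widehat{(\bar\mu-\mu)}(k)$. Together with (2.1), this gives

$$
E=\|\mu-\bar\mu\|^2=\sum_k\frac{|\hat R(k)|^2}{\beta_k}=\int R\,d\bar\mu .
\tag{4.1}
$$

By the Cauchy-Schwarz inequality, $\|R\|_{\mathcal C^2}\le C\sqrt E$. Likewise, every trigonometric polynomial $\phi$ satisfies

$$
\Big|\int\phi\,d(\bar\mu-\mu)\Big|\le\sqrt E\,\Big(\sum_k\frac{|\hat\phi(k)|^2}{\beta_k}\Big)^{1/2}.
\tag{4.2}
$$

Thus $\mu$ is an approximate quadrature formula for $\bar\mu$. The test polynomials used in Lemmas 8 and 10 are classical in that subject; see for instance [17].

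**Lemma 8.** *Let $\ell=\max_x\operatorname{dist}(x,\operatorname{supp}\mu)$, and suppose that $\ell>0$. Then*

$$c\,e^{-C\ell^{-\alpha}}\le E\le C\,e^{-c\,\ell^{-\alpha}} .$$

*Proof.* **Step #1: Lower bound.** Choose coordinates so that the support misses the open ball of radius $\ell$ around $0$. The function $\psi(x)=\sum_i(1-\cos x_i)$ satisfies $\psi\ge c_0\operatorname{dist}(\cdot,0)^2$. Let

$$J_m(x)=c_m\prod_{i=1}^d\Big(\frac{\sin(mx_i/2)}{\sin(x_i/2)}\Big)^4$$

be the Jackson kernel, normalized by $\int J_m\,d\lambda=1$. It satisfies $\int\psi J_m\,d\lambda\le Cm^{-2}$.

The polynomial $\phi=(c_0\ell^2-\psi)J_m$ has degree at most $2m$ in each variable, and bounded Fourier coefficients. It is non-positive on $\operatorname{supp}\mu$. If $m=\lceil C_1/\ell\rceil$ with $C_1$ large, then $\int\phi\,d\bar\mu\ge m^{-2}$. Hence (4.2) gives $m^{-2}\le C\sqrt E\,e^{Cm^\alpha}$.

**Step #2: Upper bound.** Let $P$ be the Fourier truncation of $R$ at degree $m=\lfloor1/(2d\ell)\rfloor$ in each variable. Since $|\hat R(k)|\le C\beta_k$, we have $\|R-P\|_\infty\le Ce^{-cm^\alpha}$.

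The function $R$ vanishes on $\operatorname{supp}\mu$. Bernstein's inequality therefore gives

$$\|P\|_\infty\le\|R-P\|_\infty+\ell\,d\,m\,\|P\|_\infty\le\|R-P\|_\infty+\tfrac12\|P\|_\infty .$$

So $\|R\|_\infty\le Ce^{-cm^\alpha}$, and we conclude by the last equality in (4.1). ∎

**Lemma 9.** *Under (B2) and (G2), we have $\ell(t)>0$ and $E(t)>0$ for all $t$, and*

$$\int_0^\infty t\,\|R(t,\cdot)\|_{\mathcal C^2}\,dt=\infty .$$

*Proof.* By Lemma 7, $\ell(t)>0$ for $t\ge1/B$. Hence $E(t)>0$ for these $t$, and then for all $t$ by monotonicity. If $\ell(t)=0$, then $R(t,\cdot)\equiv0$ and $E(t)=0$, which is excluded.

If the integral were finite, Lemma 7 would bound $\ell(t)$ from below for large $t$. This contradicts Lemma 8, since $E(t)\to0$. ∎

*Proof of Theorem 3.* Theorem 4 gives $E(t)\le C/t$. By Lemma 8, $\ell(t)\le C(\log t)^{-1/\alpha}$ for large $t$. An $\ell$-dense set has at least $c\ell^{-d}$ points, which gives the bound on $N(t)$.

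Suppose that $E(t)\le t^{-5}$ for all large $t$. Then $\|R(t,\cdot)\|_{\mathcal C^2}\le Ct^{-5/2}$, contrary to Lemma 9. So $E(t)>t^{-5}$ along a sequence of times tending to infinity. At those times, Lemma 8 gives $\ell(t)\ge c(\log t)^{-1/\alpha}$. ∎

## 5 Counting the species (proof of Theorem 1)

From now on we assume (B3) and (G2), and primes denote derivatives in $x$. For an equilibrium $\mu$, identity (4.1) reads $E=\hat R(0)=1-\mu(\mathbb T)$. In particular,

$$
\mu(\mathbb T)\le1,\qquad|\hat R(k)|\le\beta_k,\qquad E\le\|R\|_\infty .
\tag{5.1}
$$

We first relate $E$ to the number of species. That analyticity forces discrete supports is a familiar idea [7]; the following lemma makes it quantitative.

**Lemma 10.** *An equilibrium with $E>0$ has a finite number $N$ of species, and*

$$c\,\beta_N\le E\le C\,3^N\beta_{\lfloor N/2\rfloor} .$$

*Proof.* The function $R$ is entire, is not identically zero, and vanishes on the support. So the support consists of finitely many points $x_1,\dots,x_N$.

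The polynomial $\phi=\prod_{j=1}^N\sin^2\frac{x-x_j}2$ has degree $N$ and vanishes on the support. Since it is non-negative, $|\hat\phi(k)|\le\hat\phi(0)$. Hence (4.2) gives

$$1\le E\sum_{|k|\le N}\beta_k^{-1}\le CE/\beta_N .$$

For the upper bound, let $m=\lfloor N/2\rfloor$ and $y=\sigma^2m$. We may assume that $y\ge2$, by enlarging $C$. Put $p(z)=\prod_{j=1}^{2m}\sin\frac{z-x_j}2$. The quotient $R/p$ is entire and $2\pi$-periodic. On the lines $\operatorname{Im}z=\pm y$,

$$|p|\ge\sinh(y/2)^{2m}\ge9^{-m}e^{my},\qquad|R|\le\sum_k\beta_ke^{|k|y}\le Ce^{y^2/(2\sigma^2)} .$$

On the real line, $|p|\le1$. The maximum principle in the strip now gives

$$\|R\|_\infty\le C\,9^me^{-my+y^2/(2\sigma^2)}=C\,9^m\beta_m .$$

We conclude by (5.1). ∎

Mutations improve the rate of Theorem 4 from $t^{-1}$ to $t^{-2}$. The reason is that the population can be spread out without increasing $E$.

**Lemma 11.** *We have $E(t)\le Ct^{-2}$ for all $t>0$.*

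*Proof.* Comparison with the best multiple of a Dirac mass on $Z(s)$ gives $E(s)\le1-1/b(0,0)$. So $\mu_s(\mathbb T)\ge1/b(0,0)$, and the probability measure $\nu_s=\mu_s/\mu_s(\mathbb T)$ satisfies $E(\nu_s)\le CE(s)$.

Fix $h>0$. Let $\Pi$ be the law of the curve

$$r\mapsto x+Y\min\{(r-s)/h,\,1\},$$

where $x$ has law $\nu_s$, and $Y$ is independent and uniform on $[-\pi,\pi]$. Each marginal $\nu_r$ is the convolution of $\nu_s$ with a probability measure. By (4.1), $E(\nu_r)\le E(\nu_s)$. Moreover, $\nu_r=\lambda$ for $r\ge s+h$. Thus (2.5) yields

$$\Phi(s):=\int_s^\infty E(r)\,dr\le ChE(s)+\frac{\pi^2}{6h}.$$

Optimizing in $h$, we find $\Phi^2\le CE=-C\dot\Phi$ almost everywhere. Hence $\Phi(s)\le C/s$. Finally, $sE(2s)\le\Phi(s)$ by monotonicity. ∎

To show that the exponent $2$ is optimal, the bound $\|R\|_{\mathcal C^2}\le C\sqrt E$ is too weak. We replace it by a bound in terms of the selection gradient felt by the existing species,

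$$D=\Big(\int|R'|^2\,d\mu\Big)^{1/2}.$$

**Lemma 12.** *Let $\mu$ be an equilibrium with $E\le\eta\le1/4$, and let $L=\log(1/\eta)$. Then*

$$\|R\|_{\mathcal C^2}\le CL^5(D+\eta).$$

*Proof.* **Step #1: Truncation.** Let $m\ge1$ be the largest integer such that $\beta_{m-1}\ge4m^4\eta$. Then $m\le C\sqrt L$ and $\beta_m\le Cm^4\eta$. Set

$$f(x)=\sum_{k=1}^m\hat R(k)e^{ikx},\qquad\Sigma=\sum_{k=1}^m|\hat R(k)| .$$

By (5.1), and since $\hat R(0)=E\le\eta$,

$$
\|R-2\operatorname{Re}f\|_{\mathcal C^2}\le Cm^6\eta .
\tag{5.2}
$$

**Step #2: A quadratic expression of low degree.** Consider

$$G=\operatorname{Im}(\bar ff')=\operatorname{Re}f\,\operatorname{Im}f'-\operatorname{Im}f\,\operatorname{Re}f' .$$

This trigonometric polynomial has degree at most $m-1$, and $\sum_j|\hat G(j)|\le m\Sigma^2$. Its mean is

$$\int G\,d\lambda=\sum_{k=1}^mk|\hat R(k)|^2\ge\frac{\Sigma^2}m .$$

For $|j|\le m-1$, identity (4.1) gives $|\widehat{(\lambda-\mu)}(j)|\le\sqrt{\eta/\beta_{m-1}}\le1/(2m^2)$. Therefore

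$$\int G\,d\mu\ge\frac{\Sigma^2}{2m}.$$

**Step #3: Conclusion.** On the support of $\mu$ we have $R=0$. There, (5.2) gives $|\operatorname{Re}f|\le Cm^6\eta$ and $|\operatorname{Re}f'|\le|R'|+Cm^6\eta$. Since $|f|\le\Sigma$, $|f'|\le m\Sigma$ and $\mu(\mathbb T)\le1$, we obtain

$$\int G\,d\mu\le\Sigma\,(D+Cm^7\eta).$$

Comparing with Step #2, we get $\Sigma\le Cm(D+m^7\eta)$. By (5.2) again, $\|R\|_{\mathcal C^2}\le Cm^{10}(D+\eta)$. ∎

The quantity $D$ is controlled by the dissipation of $E$. We write $D(t)$ for its value at $\mu_t$.

**Lemma 13.** *For every $s\ge0$ and almost every $t>s$,*

$$-\dot E(t)\ge\frac{4(t-s)}{1+2\mathcal A(s,t)}\,D(t)^2 .$$

*Proof.* Let $\gamma$ be a lineage ending at $x\in Z(t)$. On $[s,t]$, replace it by $\gamma(r)+\frac{r-s}{t-s}\xi$. The first variation of the action vanishes, because $\gamma$ is minimizing with a free endpoint. Bounding the second variation, we obtain

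$$u(t,x+\xi)\le\frac\kappa2\,\xi^2,\qquad\kappa=\frac{1+2\mathcal A(s,t)}{2(t-s)} .$$

Assume that the monotone function $E$ is differentiable at $t$. Let $\nu$ be the image of $\mu_t$ under $x\mapsto x+hR'(t,x)/\kappa$. Then

$$\int u(t,\cdot)\,d\nu\le\frac{h^2}{2\kappa}D(t)^2,\qquad E(\nu)=E(t)-\frac{2h}\kappa D(t)^2+O(h^2).$$

The second relation follows from (2.1) and the regularity of $b$. Apply (2.5) on $[t,t+h]$, to constant curves with marginal $\nu$. It gives

$$\frac{h^2}2\dot E(t)+\frac{2h^2}\kappa D(t)^2\le\frac{h^2}\kappa D(t)^2+o(h^2).$$

Hence $-\dot E(t)\ge2D(t)^2/\kappa$. ∎

The last two lemmas together show that a community with a small value of $E$ stays at rest for a time of almost $E^{-1/2}$.

**Lemma 14.** *Suppose that $E(s)\le\eta\le1/4$, and let $L=\log(1/\eta)$. If $\theta:=L^5(t-s)\sqrt\eta\le1$, then $\mathcal A(s,t)\le C\theta$.*

*Proof.* Write $\mathcal A=\mathcal A(s,t)$. Since $E$ is non-increasing, Lemma 13 gives

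$$\int_s^t(r-s)D(r)^2\,dr\le\tfrac14(1+2\mathcal A)\,\eta .$$

By Lemma 12 and the Cauchy-Schwarz inequality,

$$\mathcal A\le CL^5\int_s^t(r-s)\big(D(r)+\eta\big)\,dr\le C\theta\sqrt{1+2\mathcal A}+C\theta^2 .$$

Since $\mathcal A$ is finite and $\theta\le1$, this implies $\mathcal A\le C\theta$. ∎

*Proof of Theorem 1.* **Step #1: Lower bound on $N$.** By Lemmas 9 and 10, $N(t)$ is finite. By Lemmas 10 and 11, $\beta_{N(t)}\le Ct^{-2}$, that is,

$$
t\le C\,T_{N(t)} .
\tag{5.3}
$$

This proves (i), and the first claim of (iv).

**Step #2: Optimality of the rate.** Suppose that $E(t)\le t^{-2}(\log t)^{-14}$ for all large $t$. Apply Lemma 14 on $[s,4s]$, with $\eta=s^{-2}(\log s)^{-14}$. For large $s$ it gives

$$\int_{2s}^{4s}r\,\|R(r,\cdot)\|_{\mathcal C^2}\,dr\le2\mathcal A(s,4s)\le C(\log s)^{-2}.$$

The right-hand side is summable over $s=2^i$, which contradicts Lemma 9. So there is a sequence $t_j\to\infty$ with $E(t_j)\ge t_j^{-2}(\log t_j)^{-14}$. Together with Lemma 11, this proves (iii).

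**Step #3: Upper bound on $N$.** Let $t\le t_j$ and $m=\lfloor N(t)/2\rfloor$. Since $E(t)\ge E(t_j)$, Lemma 10 gives

$$\frac{\sigma^2m^2}2-m\log9\le2\log t_j+14\log\log t_j+C .$$

Hence $m\le\frac2\sigma\sqrt{\log t_j}+C$, which proves (ii).

**Step #4: Rest.** If $N(s)=n$, Lemma 10 gives $E(s)\le\eta:=e^{-\sigma^2n^2/8+Cn}$. For large $n$, we have $\eta\le1/4$ and $\log(1/\eta)\le Cn^2$. The second claim of (iv) follows from Lemma 14 and (2.4), once the constant in its statement is chosen large enough. ∎

## 6 Punctuated equilibria (proof of Theorem 2)

Let $k$ be large. For $t\in S_k$, the inequality $N(t)>k$ follows from (5.3).

**Step #1: The $k$-th Fourier mode is equilibrated shortly after $T_k$.** Let $s=k^{22}T_k$. By Lemma 11,

$$E(s)\le\eta:=C_0k^{-44}\beta_k .$$

Set $h=k^{-11}\eta^{-1/2}=C_0^{-1/2}k^{11}T_k$, so that $h\le s$. Since $\log(1/\eta)\le Ck^2$, Lemma 14 gives $\mathcal A(s,s+h)\le C/k\le1/2$. Then Lemma 13 yields

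$$
-\dot E(t)\ge2(t-s)D(t)^2\qquad\text{for almost every } t\in(s,s+h).
\tag{6.1}
$$

Suppose that $E(s+h)>6\beta_{k+1}$. The same inequality then holds throughout $[s,s+h]$. By (4.1), (5.1) and Parseval's identity,

$$E\le\frac{\|R\|_\infty^2}{\beta_k}+\sum_{|j|>k}\beta_j\le\frac{\|R\|_\infty^2}{\beta_k}+3\beta_{k+1}.$$

So $\|R\|_\infty\ge\sqrt{\beta_kE/2}$ on this interval. Lemma 12, applied with the current value of $E$ in place of $\eta$, gives

$$\sqrt{\beta_kE/2}\le Ck^{10}(D+E).$$

The last term can be absorbed, because $k^{10}E\le Ck^{-12}\sqrt{\beta_kE}$. Thus $D^2\ge ck^{-20}\beta_kE$.

Insert this in (6.1) and integrate, using that $\log E$ is non-increasing. We find

$$\log\frac{E(s)}{E(s+h)}\ge c\,h^2k^{-20}\beta_k\ge c'k^2 .$$

But the left-hand side is at most $\log(\beta_k/\beta_{k+1})=\sigma^2(k+\frac12)$. This is impossible for large $k$. Since $s+h\le k^{23}T_k$, we have shown that

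$$
E(t)\le6\beta_{k+1}\qquad\text{for all } t\ge k^{23}T_k .
\tag{6.2}
$$

**Step #2: Rest during $S_k$.** Let $t\in S_k$. Apply Lemma 14 on $[k^{23}T_k,t]$, with $\eta=6\beta_{k+1}=6T_{k+1}^{-2}$. It gives

$$\mathcal A(k^{23}T_k,t)\le Ck^{10}\,t/T_{k+1}.$$

The bound on lineages follows from (2.4).

**Step #3: Infinitely many windows are active.** Let $t_j$ be a large term of the sequence in Theorem 1. Define $k$ by

$$(k-1)^{23}T_{k-1}\le t_j<k^{23}T_k .$$

Then $\log t_j\le Ck^2$. By (6.2) and Theorem 1(iii),

$$6T_k^{-2}\ge E(t_j)\ge c\,k^{-28}\,t_j^{-2}.$$

Hence $t_j\ge ck^{-14}T_k$, so that $t_j$ lies between $S_{k-1}$ and $S_k$.

The upper bound on $t_j$ gives $E(t_j)\ge ck^{-74}\beta_k$. By monotonicity, $E$ is at least this large at the end of $S_{k-1}$. At the beginning of $S_k$, it is at most $6\beta_{k+1}$ by (6.2). The ratio of these two values is at least $c\,k^{-74}e^{\sigma^2k}$, which exceeds $e^{\sigma^2k/2}$ for large $k$. ∎

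## Appendix A. Limits of the selection-mutation model are solutions

Results of this type are well known [13, 2]. We include a short proof in our setting.

**Proposition 15.** *Assume (B1) and (G1). Let $n_\epsilon$ solve (1.2) with $n_\epsilon(0,\cdot)=e^{-g_\epsilon/\epsilon}$. Suppose that the functions $g_\epsilon$ are uniformly Lipschitz continuous and converge uniformly to $g$, and that the initial masses are bounded; for instance, $g_\epsilon=g$. Then every sequence $\epsilon\to0$ has a subsequence along which $u_\epsilon\to u$ locally uniformly and $n_\epsilon\lambda\,dt\rightharpoonup\mu_t\,dt$, where $(u,\mu)$ solves (1.1).*

*Proof.* The mass $M_\epsilon$ satisfies $\epsilon\dot M_\epsilon\le M_\epsilon(\max a-M_\epsilon\min b)$, so it is bounded. We may therefore extract a weak limit $\mu_t\,dt$.

The Feynman-Kac formula reads

$$n_\epsilon(t,x)=\mathbb E\,e^{-V_\epsilon(\gamma)/\epsilon},\qquad V_\epsilon(\gamma)=g_\epsilon(\gamma(0))-\int_0^tR[n_\epsilon(r)\lambda](\gamma(r))\,dr ,$$

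where $\gamma(r)=x+\sqrt{2\epsilon}\,W_{t-r}$ and $W$ is a standard Brownian motion.

The functionals $V_\epsilon$ are uniformly bounded, and uniformly Lipschitz continuous for the supremum norm. Since $R$ is affine in the measure, they converge pointwise, hence uniformly on compact sets of curves. By Schilder's theorem and Varadhan's lemma [3], $u_\epsilon(t,x)$ converges to the value (1.3).

The same formula shows that $u_\epsilon$ is uniformly Lipschitz continuous in $x$ on bounded time intervals. Restarted at time $s$, it also gives $|u_\epsilon(t,x)-u_\epsilon(s,x)|\le C(|t-s|+\epsilon)$. So the convergence is locally uniform.

The bound on the mass implies $u\ge0$. Moreover, $n_\epsilon\to0$ locally uniformly on $\{u>0\}$, so $\operatorname{supp}\mu_t\subset Z(t)$ for almost every $t$.

Finally, suppose that $\min u(t,\cdot)>0$. Let $s<t$ be the last time at which the minimum vanishes. Then $\mu_r=0$ and $R(r,\cdot)=a>0$ for almost every $r\in(s,t)$. By (2.2), $u(t,x)<0$ for $x\in Z(s)$, which is impossible. ∎

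## References

[1] V. Calvez, K.-Y. Lam, Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation, arXiv:1809.05317.

[2] N. Champagnat, P.-E. Jabin, The evolutionary limit for models of populations interacting competitively via several resources, *J. Differential Equations* 251 (2011), 176–195.

[3] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[4] O. Diekmann, P.-E. Jabin, S. Mischler, B. Perthame, The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach, *Theor. Popul. Biol.* 67 (2005).

[5] H. Fort, M. Scheffer, E. H. van Nes, The paradox of the clumps mathematically explained, *Theor. Ecol.* 2 (2009).

[6] C. Guinet, S. Mirrahimi, J.-M. Roquejoffre, Concentration in selection-mutation models: error estimates and asymptotic expansions, arXiv:2511.12141.

[7] M. Gyllenberg, G. Meszéna, On the impossibility of coexistence of infinitely many strategies, *J. Math. Biol.* 50 (2005).

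[8] P.-E. Jabin, G. Raoul, On selection dynamics for competitive interactions, *J. Math. Biol.* 63 (2011).

[9] A. Lorz, S. Mirrahimi, B. Perthame, Dirac mass dynamics in multidimensional nonlocal parabolic equations, *Comm. Partial Differential Equations* 36 (2011), 1071–1098.

[10] R. MacArthur, R. Levins, The limiting similarity, convergence, and divergence of coexisting species, *Amer. Nat.* 101 (1967).

[11] S. Mirrahimi, J.-M. Roquejoffre, A class of Hamilton-Jacobi equations with constraint: uniqueness and constructive approach, arXiv:1505.05994.

[12] B. Perthame, S. Génieys, Concentration in the nonlocal Fisher equation: the Hamilton-Jacobi limit, *Math. Model. Nat. Phenom.* 2 (2007).

[13] B. Perthame, G. Barles, Dirac concentrations in Lotka-Volterra parabolic PDEs, *Indiana Univ. Math. J.* 57 (2008).

[14] S. Pigolotti, C. López, E. Hernández-García, Species clustering in competitive Lotka-Volterra models, *Phys. Rev. Lett.* 98 (2007).

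[15] J. Roughgarden, Evolution of niche width, *Amer. Nat.* 106 (1972).

[16] M. Scheffer, E. H. van Nes, Self-organized similarity, the evolutionary emergence of groups of similar species, *Proc. Natl. Acad. Sci. USA* 103 (2006).

[17] V. A. Yudin, Coverings of a sphere, and extremal properties of orthogonal polynomials, *Discrete Math. Appl.* 5 (1995).
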